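\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Twc}{T_{\mathrm{wc}}}
\newcommand{\lp}{\mathord{\vdash}}
\newcommand{\rp}{\mathord{\dashv}}

\title{Recycling Long Seeds: Explicit Codes for Trace Reconstruction\\
with One Redundant Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trace reconstruction asks for an $n$-bit string given independent outputs of a
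deletion channel. A random string needs only $n^{o(1)}$ outputs, so codes with
one redundant bit and subpolynomial trace complexity exist. Efficient encoding
has lagged far behind. Since Cheraghchi, Gabrys, Milenkovic, and Ribeiro
introduced coded trace reconstruction in 2019, the efficient codes using
$n^{o(1)}$ traces have had redundancy $n^{1-o(1)}$.

We reduce this redundancy to one bit. For every fixed rational deletion
probability, we construct a code with deterministic polynomial-time encoding
and decoding that uses $\exp(\widetilde O(\log^{1/5}n))$ traces. More generally,
at redundancy $r\le n/\operatorname{polylog}n$, the number of traces is
polynomial in $\log n$ and the worst-case trace complexity of strings of length
$O(\log(n/r))$. A converse shows that this dependence is necessary. The same
decoder gives a black-box reduction from average-case reconstruction to the
ordinary worst-case problem at logarithmic length.

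The encoder builds on the \emph{seed recycling} of Bui, Hagiwara, Vu, and Wang,
in which the rank of a valid seed carries message bits. We extend it to
exponentially large sets of seeds, so that the entire codeword can serve as the
seed. The decoder uses a signed estimator to isolate the trace distribution of
a short substring.
\end{abstract}

\section{Introduction}

A \emph{trace} of a string is obtained by deleting each symbol independently
with probability $q$. Recovering a string from independent traces was studied
by Batu, Kannan, Khanna, and McGregor~\cite{BKKM04}, and it models repeated
reads in DNA-based storage. We consider a fixed $q\in(0,1)$ and $n\to\infty$.

Let $\Twc(n)$ be the least number of traces from which every $n$-bit string can
be recovered with probability at least $2/3$. After the bound
$\exp(O(n^{1/3}))$ of~\cite{DOS17,NP17}, Chase~\cite{Cha21} proved that, for
every fixed $q$,
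\begin{equation}\label{eq:chase}
 \Twc(n)\le\exp\bigl(O(n^{1/5}\log^5 n)\bigr).
\end{equation}
A recent preprint shows that $\Twc(n)\ge n^{\Omega(\log\log n)}$~\cite{OAI26}.
Random strings are much easier. Peres and Zhai~\cite{PZ17} gave the first
subpolynomial bound, for $q<1/2$. Holden, Pemantle, Peres, and
Zhai~\cite{HPPZ20} obtained $\exp(O(\log^{1/3}n))$ for every $q$, and
Rubinstein~\cite{Rub23} obtained $\exp(\widetilde O(\log^{1/5}n))$.

The strings on which such an algorithm succeeds form a code with less than one
bit of redundancy. This observation supplies no way to map messages to those
strings. Cheraghchi, Gabrys, Milenkovic, and Ribeiro~\cite{CGMR20} initiated the
study of \emph{efficient} high-rate codes for trace reconstruction. Their work,
and that of Brakensiek, Li, and Spang~\cite{BLS20}, leaves open whether
efficient codes can approach the existential bound. To our knowledge, even
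redundancy $n^{0.99}$ with $n^{o(1)}$ traces has not been achieved.

\subsection{Our results}

We resolve this problem. Write $D_s$ for the trace distribution of $s$, and put
\[
 \delta(m)=\min_{s\ne s'\in\{0,1\}^m}d_{\mathrm{TV}}(D_s,D_{s'}),
 \qquad \Delta(m)=1/\delta(m).
\]
This parameter is polynomially equivalent to worst-case trace complexity:
\begin{equation}\label{eq:equiv}
 \Delta(m)/3\le\Twc(m)\le O\bigl(m\Delta(m)^2\bigr).
\end{equation}
The first inequality holds because $T$ traces of a closest pair are at total
variation distance at most $T\delta(m)$. For the second, estimate the
probability of an optimal distinguishing event for each pair of strings, and
take a union bound.

\begin{theorem}[Main theorem]\label{thm:main}
Fix a rational $q\in(0,1)$. There is a constant $C=C(q)$ such that the following
hold for all sufficiently large $n$ and every integer
$1\le r\le n/\lceil\log n\rceil^{17}$.
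\begin{enumerate}[label=(\alph*),leftmargin=*]
\item (construction) There are an injective encoder
$\{0,1\}^{n-r}\to\{0,1\}^n$ and a decoder, both uniform, deterministic and
polynomial-time, such that every message is recovered with probability at least
$1-1/n$ from
\[
 \bigl(\Delta(\lceil17\log(n/r)\rceil)\cdot\log n\bigr)^{C}
 \quad\text{traces.}
\]
\item (converse) If each word of a code of size at least $2^{n-r}$ can be
recovered from $T$ traces with probability at least $2/3$, then
$T\ge\frac12\Delta(\lfloor\frac12\log(n/r)\rfloor)$.
\end{enumerate}
\end{theorem}

The two bounds agree up to a constant power, a constant factor in the argument
of $\Delta$, and the factor $\log n$. Substituting \eqref{eq:chase} and
\eqref{eq:equiv} into part (a) gives explicit numbers.

\begin{corollary}\label{cor:numbers}
For every fixed rational $q\in(0,1)$, there are deterministic polynomial-time
codes with
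\begin{enumerate}[label=(\alph*),leftmargin=*]
\item one redundant bit and
$\exp\bigl(O((\log n)^{1/5}(\log\log n)^5)\bigr)$ traces;
\item at most $n\,2^{-(\log\log n)^4}$ redundant bits and $(\log n)^{O(1)}$
traces.
\end{enumerate}
\end{corollary}

The remaining bit cannot be removed, since a code without redundancy needs
$\Twc(n)$ traces. Our decoder also applies to uncoded random strings.

\begin{theorem}[Average case versus worst case]\label{thm:avg}
Fix a rational $q\in(0,1)$. For large $n$, a polynomial-time algorithm recovers
a uniformly random $n$-bit string with probability at least $1-2/n$ from
$(\Delta(\lceil17\log n\rceil)\log n)^{C}$ traces. Every algorithm with success
probability at least $5/6$ needs $\frac12\Delta(\lfloor\frac12\log n\rfloor)$
traces.
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{Codes for trace reconstruction at a fixed deletion probability.}
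\label{tab:compare}
\begin{tabular}{llll}
\toprule
Reference & Redundancy & Traces & Efficient encoder\\
\midrule
\cite{Rub23} & $1$ & $\exp(\widetilde O(\log^{1/5}n))$ & not provided\\
\cite{CGMR20} & $O(n/\log n)$ & $\exp(O(\log^{2/3}n))$ & yes\\
\cite{CGMR20}, small $q$ & $O(n/\log n)$ & $(\log n)^{O(1)}$ & yes\\
\cite{CGMR20}, small $q$ & $O(\log n)$ & $n^{O(1)}$ & yes\\
\cite{BLS20} & $\varepsilon n$ & $\exp(O(\log^{1/3}(1/\varepsilon)))$
 & if $\varepsilon\ge\widetilde\Omega(1/\log n)$\\
\cite{CDLSS21} with \cite{EGYM21} & $O(1)$ & $n^{O(1)}$ & yes\\
\midrule
Corollary~\ref{cor:numbers}(a) & $1$ & $\exp(\widetilde O(\log^{1/5}n))$ & yes\\
Corollary~\ref{cor:numbers}(b) & $n\,2^{-(\log\log n)^4}$ & $(\log n)^{O(1)}$
 & yes\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:compare} places these results next to earlier constructions.
Codes that insert markers between blocks pay redundancy for every block, and
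their trace complexity restricts them to short blocks. The codes
of~\cite{BLS20} use fewer traces than ours when $\varepsilon$ is large, but
they search exhaustively for an inner code of length at least $1/\varepsilon$.
The row with constant redundancy combines repeat-free codes~\cite{EGYM21} with
the recovery of all substrings of logarithmic length~\cite{CDLSS21}.

The closest predecessor of Theorem~\ref{thm:avg} is Rubinstein's
reduction~\cite{Rub23}. It requires an algorithm for a harder \emph{shifted}
problem, so each worst-case bound must be proved again in that model. Ours uses
only the number $\delta(m)$. For example, any bound
$\Twc(m)\le\exp(\log^{O(1)}m)$ immediately gives $\exp((\log\log n)^{O(1)})$
traces in Theorems~\ref{thm:main}(a) and~\ref{thm:avg}. We recall an
announcement of such a bound by Burudgunte, Valiant, and Wang~\cite{BVW26}. We
have not verified it, and none of our statements depends on it.

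\subsection{Technique overview}

The proof has three parts.
\begin{enumerate}[leftmargin=*]
\item \emph{Recycling a long seed (Section~\ref{sec:recycling}).}
Bui, Hagiwara, Vu, and Wang~\cite{BHVW26} observed that if half of all $b$-bit
seeds are valid, then the choice of a valid seed can convey $b-1$ message bits.
The decoder reads these bits from the rank of the seed. They use this to
correct a fixed number of edits; see~\cite{GSY26,XC26} for later work on that
problem. Their seeds have $O(\log n)$ bits, so the invalid ones can be listed.

Our seeds have up to $n$ bits, and we do not know how to count the valid ones.
We replace the count by a lower estimate that is additive over prefixes.
Estimated ranks still convey $b-1$ bits. The method combines enumerative
coding~\cite{Cov73} with pessimistic estimators~\cite{Rag88}.

\item \emph{Isolating a substring (Section~\ref{sec:extract}).}
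Suppose a substring $s$ lies between two short words $u$ and $v$ that do not
recur nearby. Apparent copies of $u$ and $v$ in a trace may be artifacts of
deletions. We weight the copies with signs, so that the artifacts nearly cancel
in expectation. This lets us evaluate any bounded test on $D_s$ itself, without
a shift. Counting substrings by such cancellation is due to Chen, De, Lee,
Servedio, and Sinha~\cite{CDLSS21}, and is related to lossy population
recovery~\cite{MS13}. We add an arbitrary test between the two words and a
restriction on where they are sought.

\item \emph{Extending a known prefix (Section~\ref{sec:codes}).}
A block-correlation test, adapted from~\cite{HPPZ20}, locates a known position
in each trace to within $(\log n)^{O(1)}$ symbols. At that scale, words of
length $O(\log\log n)$ suffice for $u$ and $v$. The encoder guarantees a
suitable word every $O(\log(n/r))$ positions, and the decoder advances from one
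to the next.
\end{enumerate}

\subsection{Outline and notation}

Sections~\ref{sec:recycling} and~\ref{sec:extract} develop the two general
tools. Section~\ref{sec:codes} constructs the codes, and
Section~\ref{sec:open} lists open problems. The converse is proved in
Appendix~\ref{app:converse}.

Logarithms have base two, and implicit constants may depend on $q$. We put
$p=1-q$. Intervals consist of integers, $z_{[i,j]}=z_i\cdots z_j$, and $z_{<j}$
is the part of $z$ before position $j$. For a function $f$ on words, let
$\bar f(s)=\E_{y\sim D_s}f(y)$. Appending the same bit to two strings cannot
increase the distance between their traces, so $\delta$ is nonincreasing. Also
$\delta(m)\ge p^m$, because a trace is the whole string with probability $p^m$.

We use Hoeffding's inequality in the following form. A sum of $N$ independent
variables, each confined to an interval of length $c$, differs from its mean by
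at least $t$ with probability at most $2\exp(-2t^2/(Nc^2))$.

\section{Seed recycling with exponentially many seeds}\label{sec:recycling}

A \emph{penalty} is a function $\psi:\{0,1\}^b\to\mathbb Q_{\ge0}$. We call a
seed $a$ \emph{valid} if $\psi(a)<1$. For a word $w$ of length at most $b$, let
$\psi[w]$ be the average of $\psi$ over all seeds that begin with $w$. We write
$\E\psi$ for the average over all seeds.

\subsection{Selection by estimated ranks}

\begin{theorem}[Recycling a long seed]\label{thm:recycle}
If $\E\psi\le1/2$, there is an injection from $\{0,1\}^{b-1}$ into the valid
seeds. The injection and its inverse each use $O(b)$ evaluations of
$\psi[\cdot]$ and $O(b)$ arithmetic operations.
\end{theorem}

\begin{proof}
Define $N(w)=2^{b-|w|}(1-\psi[w])$ and $N^+(w)=\max\{N(w),0\}$. Then
$N(w)=N(w0)+N(w1)$ for $|w|<b$, and $N$ is at least $2^{b-1}$ on the empty word.

Regard the message as an integer $v_0\in[1,2^{b-1}]$. Start with the empty word
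$w$ and $v=v_0$, and maintain $0<v\le N(w)$. If $v\le N(w0)$, append $0$ to $w$.
Otherwise subtract $N^+(w0)$ from $v$ and append $1$. In the second case the new
value is positive, and it is at most $N(w)-N(w0)=N(w1)$.

After $b$ steps we have a seed $a$ with $0<v\le1-\psi(a)\le1$, so $a$ is valid.
The total amount subtracted is
\[
 \Sigma(a)=\sum_{i:\,a_i=1}N^+(a_1\cdots a_{i-1}0),
\]
which can be computed from $a$. Hence $v_0$ is the unique integer with
$\Sigma(a)<v_0\le\Sigma(a)+1$.
\end{proof}

\begin{example}
Let $b=4$, and let $\psi$ count occurrences of $000$ and $111$, so that
$\E\psi=1/2$. Here $N(0)=4$, $N(00)=1$, $N(010)=2$, and $N(0100)=1$. The message
$v_0=3$ selects $0101$. Conversely, $\Sigma(0101)=N(00)+N(0100)=2$ gives back
$v_0=3$. The valid seed $0011$ is never selected, because $N(00)$ underestimates
the two valid extensions of $00$.
\end{example}

\subsection{One bit per segment}

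To enforce conditions that fail more often, we recycle one seed in each of $r$
consecutive nonempty \emph{segments} that partition $[1,n]$.

\begin{lemma}[Recycling by segments]\label{lem:segments}
Let $(\psi_e)$ be a finite family of penalties on $\{0,1\}^n$. Suppose that
$\psi_e$ depends only on a specified set of $c_e$ segments, which it is said to
\emph{touch}. Suppose there are positive integers $K_e$ such that
\[
 \E\psi_e<K_e^{-c_e}\ \text{ for every }e,
 \qquad
 \sum_{e\text{ touching }I}K_e^{-1}\le\tfrac12\ \text{ for every segment }I.
\]
Then there is an injection from $\{0,1\}^{n-r}$ into
$\{x:\psi_e(x)<1\text{ for all }e\}$. It can be computed and inverted in
polynomial time if the family has polynomial size and the numbers $K_e$ and
$\psi_e[w]$ are computable in polynomial time.
\end{lemma}

\begin{proof}
Fill the segments from left to right. For a prefix $w$ made of complete
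segments, let $c_e(w)$ count the unfilled segments touched by $e$. We maintain
\begin{equation}\label{eq:invariant}
 \psi_e[w]<K_e^{-c_e(w)}\qquad\text{for every }e.
\end{equation}
This holds initially. Give a filling $a$ of the next segment $I$ the penalty
\[
 \psi(a)=\sum_{e\text{ touching }I}K_e^{c_e(w)-1}\psi_e[wa].
\]
By \eqref{eq:invariant}, $\E\psi\le1/2$. Theorem~\ref{thm:recycle} turns the next
$|I|-1$ message bits into a filling with $\psi(a)<1$. Every summand is then less
than $1$, which preserves \eqref{eq:invariant} for the penalties touching $I$.
Both sides of \eqref{eq:invariant} are unchanged for the other penalties.

At the end, \eqref{eq:invariant} says that $\psi_e(x)<1$. Given $x$, the same
penalties $\psi$ can be formed again and each selection can be inverted.
\end{proof}

\section{From traces of a string to traces of a substring}\label{sec:extract}

This section applies to strings over any finite alphabet.

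\subsection{Cancelling the gaps}

We need weights that detect whether a gap was empty before deletions. The
following choice is the binomial smoothing used in the estimation of unseen
species~\cite{ET76,OSW16}. Put
\[
 \alpha=\frac{1+q}{2},\qquad \gamma=\frac q\alpha<1,\qquad
 \theta=\frac{2\alpha}{1+\alpha}<1.
\]
For an integer $J\ge1$, let $X\sim\Bin(J,1-\alpha)$, and define
\[
 \omega(g)=(-q/p)^g\Pr[X\ge g],\qquad
 \Omega_G=\E\,\omega\bigl(\Bin(G,p)\bigr).
\]
The weights are rational when $q$ is rational. They vanish for $g>J$ and satisfy
$|\omega(g)|\le p^{-J}$.

\begin{lemma}[Gap cancellation]\label{lem:kernel}
We have $\Omega_0=1$, and $|\Omega_G|\le(2/p)\theta^J\gamma^G$ for every
$G\ge1$.
\end{lemma}

\begin{proof}
Clearly $\Omega_0=\omega(0)=1$. For $G\ge1$,
\[
 \Omega_G=q^G\,\E\sum_{g\le X}(-1)^g\binom Gg
 =q^G\,\E\Bigl[(-1)^X\binom{G-1}{X}\Bigr].
\]
Since $\sum_{G\ge1}\binom{G-1}{j}w^{G-1}=w^j/(1-w)^{j+1}$ for $|w|<1$, we obtain
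\[
 \sum_{G\ge1}q^{-G}\Omega_Gw^{G-1}
 =\frac1{1-w}\,\E\Bigl(\frac{-w}{1-w}\Bigr)^X
 =\frac1{1-w}\Bigl(\frac{\alpha-w}{1-w}\Bigr)^J.
\]
At $w=\alpha e^{\mathrm i\vartheta}$, put $c=1-\cos\vartheta\in[0,2]$. Then
\[
 \Bigl|\frac{\alpha-w}{1-w}\Bigr|^2
 =\frac{2\alpha^2c}{(1-\alpha)^2+2\alpha c}\le\theta^2,
\]
because the fraction increases with $c$. Cauchy's estimate on this circle gives
$q^{-G}|\Omega_G|\le\alpha^{1-G}\theta^J/(1-\alpha)$. Finally,
$1-\alpha=p/2$.
\end{proof}

\subsection{The estimator}

A \emph{gate of width $U$} is a function $\varphi$ from words to $\{0,1\}$ that
accepts at most $U$ prefixes of any word. Fix such a gate, a string $z$, and two
words $u,v$ of length $k$. Let $\Phi(j)=\bar\varphi(z_{<j})$.

A \emph{bracket} is a pair $(j,j')$ such that $u$ occurs in $z$ starting at $j$,
$v$ occurs starting at $j'$, and $j'\ge j+k$. Its \emph{interior} is
$z_{[j+k,j'-1]}$. A \emph{test} is a function $f$ from words to $[0,1]$ that
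vanishes on words longer than a given bound $H$. We want to estimate
\begin{equation}\label{eq:Q}
 Q(f)=\sum_{\text{brackets }(j,j')}\Phi(j)\,\bar f\bigl(z_{[j+k,j'-1]}\bigr).
\end{equation}

For a trace $y$, consider all tuples $a_1<\dots<a_{2k}$ with
$y_{a_1}\cdots y_{a_{2k}}=uv$. The \emph{gap} of a tuple is
$g=(a_k-a_1-k+1)+(a_{2k}-a_{k+1}-k+1)$. It counts the symbols skipped inside $u$
and inside $v$. Summing over these tuples, define
\begin{equation}\label{eq:Y}
 Y(y)=p^{-2k}\sum\omega(g)\,\varphi(y_{<a_1})\,
 f\bigl(y_{[a_k+1,a_{k+1}-1]}\bigr).
\end{equation}

\begin{theorem}[Isolating interiors]\label{thm:extract}
For every word $y$, $|Y(y)|\le M:=U(H+1)(2/p)^{J+2k}$. Moreover,
\[
 \bigl|\E_{y\sim D_z}Y(y)-Q(f)\bigr|
 \le2p^{-3}U(H+1)(1-\gamma)^{-2k}\theta^J.
\]
\end{theorem}

\begin{proof}
A nonzero term is determined by $a_1$, the $2k-2$ individual gaps, and the
length of the middle word. There are at most $U$ choices for $a_1$ and $H+1$ for
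the middle length. The gaps sum to at most $J$, which leaves at most $2^{J+2k}$
choices. This proves the first bound.

The tuples in \eqref{eq:Y} correspond exactly to the tuples $j_1<\dots<j_{2k}$
that spell $uv$ in $z$ and are entirely retained. Fix one such tuple in $z$,
with gap $G$. It is retained with probability $p^{2k}$. Given this event, the
three factors in its term depend on disjoint sets of positions, and its gap in
the trace has distribution $\Bin(G,p)$. Hence
\[
 \E Y=\sum_{j_1<\dots<j_{2k}\text{ spelling }uv}
 \Omega_G\,\Phi(j_1)\,\bar f\bigl(z_{[j_k+1,j_{k+1}-1]}\bigr).
\]
The terms with $G=0$ sum to $Q(f)$.

We bound the other terms by summing over the same three choices. First,
$p\sum_j\Phi(j)$ is the expected number of retained positions whose preceding
trace is accepted. Thus $\sum_j\Phi(j)\le U/p$. Second, $\gamma^G$ summed over
all vectors of individual gaps is at most $(1-\gamma)^{-2k}$. Third, for fixed
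$j_k$, the sum of $\bar f$ over $j_{k+1}$ is at most
\[
 \sum_{d\ge0}\Pr[\Bin(d,p)\le H]=(H+1)/p,
\]
the expected waiting time for $H+1$ successes. Multiply these bounds and apply
Lemma~\ref{lem:kernel}.
\end{proof}

\section{Codes for the deletion channel}\label{sec:codes}

Fix $q,n,r$ as in Theorem~\ref{thm:main}, with $n$ sufficiently large in terms
of $q$. Let $\kappa$ be the denominator of $p$, so that $p\kappa$ is a positive
integer. With $\nu=\lceil\log n\rceil$, set
\begin{gather*}
 B=\nu^2,\qquad \lambda=\kappa^2\nu^{14},\qquad \ell=B\lambda,\qquad
 A=B\sqrt\lambda=\kappa\nu^9,\qquad \mu=\nu^{10},\\
 V=5\kappa\ell,\qquad H=2V,\qquad W=4\kappa V,\qquad
 k=4\lceil\log(2W)\rceil.
\end{gather*}
Thus $\ell,V,H,W$ are all $\Theta(\nu^{16})$, and $A^2/\ell=B$.

Let $R=\lceil n/r\rceil$ and $m=\lceil17\log(n/r)\rceil$. Let $L$ be the least
multiple of $k$ with $2^L>(8R)^8$. Since $R\ge\nu^{17}\ge4W$, we have
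$k\le4\log R$ and
\begin{equation}\label{eq:m}
 L+k\le16\log R+24\le m\le17\nu.
\end{equation}

\subsection{Encoding into good strings}

For $x\in\{0,1\}^n$, put $\xi_i=(-1)^{x_i}$. For $\ell\le j\le n$ and
$1\le b\le B$, let
\[
 I_b(j)=[j-b\lambda+1,\ j-(b-1)\lambda],\qquad
 S_b(j)=\sum_{i\in I_b(j)}\xi_i.
\]
Let $\sigma_b(j)$ be the sign of $S_b(j)$, taking $+1$ at zero, and define
$\Cor(t,j)=\sum_{b=1}^B\sigma_b(t)S_b(j)$.

A position $i\in[1,n-k+1]$ is an \emph{anchor} if $x_{[i,i+k-1]}$ does not occur
in $x$ at any other starting position within distance $W$ of $i$.

\begin{definition}
A string $x\in\{0,1\}^n$ is \emph{good} if the following hold.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item $|\sum_{i\in I}\xi_i|\le\nu^6$ for every interval $I\subseteq[1,n]$ with
$|I|\le\mu$.
\item $\Cor(t,t)\ge A/4$ whenever $3\ell\le t\le n$.
\item $\Cor(t,j)\le A/12$ whenever $3\ell\le t\le n$ and $\ell\le j\le t-\ell$.
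\item Every $L$ consecutive positions in $[1,n-k+1]$ include an anchor.
\end{enumerate}
\end{definition}

\begin{lemma}[The encoder]\label{lem:encoder}
There is an injection from $\{0,1\}^{n-r}$ into the good strings that can be
computed and inverted in deterministic polynomial time. If $r=1$, a uniformly
random string is good with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
Partition $[1,n]$ into $r$ segments of length $\lfloor n/r\rfloor$ or $R$. Each
has length at least $4W$. We verify the hypotheses of Lemma~\ref{lem:segments}.

\emph{Conditions (G1)--(G3).} For each individual inequality, take the indicator
of its failure as a penalty. There are at most $3n^2$ of these. Each depends on
at most two intervals of length at most $\ell$, so it touches at most four
segments.

Each has mean $\exp(-\Omega(\nu^2))$. For (G1), this is Hoeffding's inequality.
For (G3), the windows ending at $j$ and $t$ are disjoint. Given the latter,
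$\Cor(t,j)$ is a sum of $\ell$ independent uniform signs, and $A^2/\ell=\nu^2$.
For (G2), the central limit theorem gives
$\Pr[|S_b(t)|\ge\sqrt\lambda/2]\ge0.6$. At least half of the $B$ independent
blocks satisfy this inequality except with probability $\exp(-\Omega(B))$. When
they do, $\Cor(t,t)=\sum_b|S_b(t)|\ge A/4$.

Assign these penalties $K_e=12n^2$. Their means are less than $K_e^{-4}$, and
their reciprocals $1/K_e$ sum to at most $1/4$. Given any prefix of $x$, each
inequality concerns a sum of independent integer variables of polynomial range.
The terms are $\xi_i$, $|S_b(t)|$, or $\sigma_b(t)S_b(j)$, respectively.
Convolution therefore computes the conditional mean exactly in polynomial time.

\emph{Condition (G4).} For an interval $[i,i+L-1]\subseteq[1,n-k+1]$, consider
the $L/k$ positions $i,i+k,\dots,i+L-k$. A \emph{witness} assigns to each of them
a different position of $[1,n-k+1]$ within distance $W$, called its partner.
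Partners may repeat. The witness \emph{holds} if each position starts the same
word of length $k$ as its partner. Let $\psi_i$ count the witnesses that hold.
If $\psi_i(x)<1$, one of the $L/k$ positions is an anchor.

There are at most $(2W)^{L/k}\le2^{L/4}=n^{O(1)}$ witnesses. View the bit
equalities required by one witness as the edges of a graph on $[1,n]$. It has no
loops, and all $L$ positions of the interval are non-isolated. A graph with
$d\ge L$ non-isolated vertices has at most $d/2$ components on those vertices.
The witness therefore holds with probability at most $2^{-L/2}$, and
\[
 \E\psi_i\le2^{-L/4}<(8R)^{-2}.
\]
The same components give its exact probability conditional on a prefix.

The penalty $\psi_i$ depends on an interval of length at most $L+2W\le3W$, so it
touches at most two segments. At most $R+3W\le2R$ such penalties touch a given
segment. Assigning them $K_e=8R$ adds at most $1/4$ to that segment's sum of
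reciprocals. Lemma~\ref{lem:segments} now gives the encoder.

For $r=1$, the sum of all the means is at most
$n(8n)^{-2}+\exp(-\Omega(\nu^2))\le1/n$. Markov's inequality gives the last
claim.
\end{proof}

\subsection{Coarse alignment}

From now on, fix a good $x$. To treat its ends uniformly, introduce two new
symbols and put $z=\lp^k\,x\,\rp^k$, with positions $1-k,\dots,n+k$. We count
$1-k$ and $n+1$ as anchors, since $\lp^k$ and $\rp^k$ each occur once. A trace of
$x$ becomes a trace of $z$ when independent traces of the two paddings are
attached.

\begin{lemma}[Gates]\label{lem:gate}
There is $\varepsilon=\exp(-\Omega(\nu^2))$ with the following property. For each
$i\in\{1-k\}\cup[1,n-k+1]$, there is a gate $\varphi_i$ of width $U=4\ell+1$,
computable in polynomial time given $z_{<i}$, such that
$\Phi_i(j)=\bar\varphi_i(z_{<j})$ satisfies
\[
 \Phi_i(i)\ge1-\varepsilon,\qquad
 \Phi_i(j)\le\varepsilon\quad\text{whenever }|j-i|>V.
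\]
\end{lemma}

\begin{proof}
Put $t=i-1$. If $t<3\ell$, accept exactly the words of length at most $4\ell$.
Every trace of $z_{<i}$ is accepted. If $|j-i|>V$, then $j>i+V$, so a trace of
$z_{<j}$ has expected length at least $pV\ge5\ell$. Hoeffding's inequality,
applied to the first $V$ positions, finishes this case.

Suppose that $t\ge3\ell$. For a word $y$ with $|y|\ge2p\ell$, divide its last
$p\ell$ symbols into $B$ blocks of length $p\lambda$, numbered from the right.
Let $\widehat S_b(y)$ be the number of zeros minus the number of ones in block
$b$. Say that $y$ \emph{matches} if $|y|\ge2p\ell$ and
\[
 Z(y):=\sum_{b=1}^B\sigma_b(t)\widehat S_b(y)\ge pA/6.
\]
The gate accepts $y$ if $y$ has a matching prefix and the shortest such prefix
has length at least $|y|-\ell$. Its width is at most $\ell+1$.

Let $\chi_h$ indicate that position $h$ of $z$ is retained, and let $y^{(j)}$ be
the resulting trace of $z_{<j+1}$. By Hoeffding's inequality and a union bound,
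the following all hold except with probability $\exp(-\Omega(\nu^2))$:
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item $|\sum_{h\in I}(\chi_h-p)|\le p\mu/2$ for every interval $I$ of at most
$W$ positions of $z$;
\item $|\sum_{h\in I}(\chi_h-p)\xi_h|\le\nu^6$ for every interval
$I\subseteq[1,n]$ with $|I|\le\mu$;
\item $|\sum_b\sigma_b(t)\sum_{h\in I_b(j)}(\chi_h-p)\xi_h|\le pA/24$ for all
$\ell\le j\le n$.
\end{enumerate}
Assume these events, and consider $j\le n$ with $|y^{(j)}|\ge2p\ell$. By (E1),
$j>\ell+\mu$. Again by (E1), for each $1\le b\le B$ there is $j_b$ with
$|j_b-(j-b\lambda)|\le\mu$ such that $[j_b+1,j]$ contains exactly $bp\lambda$
retained positions. With $j_0=j$, we have
\[
 \widehat S_b(y^{(j)})=\sum_{h=j_b+1}^{j_{b-1}}\chi_h\xi_h.
\]
The range of summation differs from $I_b(j)$ in two intervals of length at most
$\mu$. Each contributes at most $2\nu^6$ in absolute value, by (G1) and (E2).
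Together with (E3), this gives
\begin{equation}\label{eq:correlation}
 |Z(y^{(j)})-p\Cor(t,j)|\le pA/24+4B\nu^6<pA/12.
\end{equation}

By (E1), $|y^{(t)}|\ge2p\ell$. Thus (G2) and \eqref{eq:correlation} show that
$y^{(t)}$ matches. By (G3) and \eqref{eq:correlation}, no prefix of
$y^{(t-\ell)}$ matches. The shortest matching prefix therefore has a length
$\tau$ with
\[
 |y^{(t-\ell)}|<\tau\le|y^{(t)}|.
\]
It follows that the gate accepts $y^{(t)}$ and rejects $y^{(j)}$ for
$j\le t-\ell$. It also rejects $y^{(j)}$ for $j\ge t+V$, because (E1) gives
$|y^{(j)}|-\tau\ge pV-p\mu/2>\ell$. Since $y^{(j-1)}$ is a trace of $z_{<j}$,
both claims follow.
\end{proof}

We have $pV\ge5\ell$, $m=O(\nu)$, and $pW\ge2H$. We may therefore enlarge
$\varepsilon$, keeping it $\exp(-\Omega(\nu^2))$, so that
\begin{equation}\label{eq:tails}
 \Pr[\Bin(V,p)\le m]\le\varepsilon,\qquad
 \Pr[\Bin(W,p)\le H]\le\varepsilon.
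\end{equation}

\subsection{Extending a known prefix}

Let $\mathcal F$ consist of the tests
\[
 f_0(y)=\mathbf 1[|y|\le H],\qquad f_1(y)=\frac{|y|}{H}f_0(y),\qquad
 f_2(y)=\mathbf 1[|y|\le m],
\]
and the Scheff\'e tests $f_{s,s'}(y)=\mathbf 1[D_s(y)>D_{s'}(y)]$ for distinct
binary words $s,s'$ with $|s|=|s'|\le m$. There are $n^{O(1)}$ tests, and
\begin{equation}\label{eq:scheffe}
 \bar f_{s,s'}(s)-\bar f_{s,s'}(s')=d_{\mathrm{TV}}(D_s,D_{s'})\ge\delta(m).
\end{equation}
Set $\eta=p\delta(m)/(6H)$. Since $\delta(m)\ge p^m=n^{-O(1)}$, we have
$4n^2\varepsilon\le\eta/2$.

For $i\in\{1-k\}\cup[1,n-k+1]$ and $v\in\{0,1\}^k\cup\{\rp^k\}$, let $Q_{i,v}(f)$
be the quantity \eqref{eq:Q} for the gate $\varphi_i$, the word
$u=z_{[i,i+k-1]}$, and $v$. Its sum has at most $4n^2$ terms. Let
$\widehat Q_{i,v}(f)$ be the average of the estimator \eqref{eq:Y} over the
padded traces. We will choose $J$ and the number of traces so that, with high
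probability,
\begin{equation}\label{eq:accurate}
 |\widehat Q_{i,v}(f)-Q_{i,v}(f)|\le\eta/2
 \qquad\text{for all }i,\ v,\text{ and }f\in\mathcal F.
\end{equation}

\begin{procedure}[Decoder]\label{proc:decode}
Keep a reconstruction of $z_{[1-k,e]}$, starting with $e=0$. While $e<n$, perform
the following steps.
\begin{enumerate}[leftmargin=*]
\item List the triples $(i,s,v)$ in which $i\in\{1-k\}\cup[1,e-k+1]$, $s$ is a
binary word of length at most $m$, and $v\in\{0,1\}^k\cup\{\rp^k\}$. Keep those
for which $i+2k+|s|-1>e$ and $u=z_{[i,i+k-1]}$ has no occurrence starting in
$[i-V,i-1]$.
\item Accept a remaining triple if $|\widehat Q_{i,v}(f)-\bar f(s)|\le\eta$ for
every $f\in\mathcal F$.
\item If no triple is accepted, fail. Otherwise take the first accepted triple,
write $usv$ starting at position $i$, and set $e=i+2k+|s|-1$.
\end{enumerate}
Output positions $1,\dots,n$ of the reconstruction.
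\end{procedure}

\begin{lemma}[Correctness of an extension]\label{lem:extend}
Assume \eqref{eq:accurate}, and suppose that the current reconstruction is
correct and $e<n$. Then some triple is accepted. For every accepted triple,
$usv$ occurs in $z$ at position $i$.
\end{lemma}

\begin{proof}
\emph{Some triple is accepted.} Let $i$ be the last anchor with $i+k-1\le e$, and
let $j'$ be the first anchor with $j'\ge i+k$. Both exist because of the
padding. Maximality of $i$ gives $j'+k-1>e$. Put $s=z_{[i+k,j'-1]}$ and
$v=z_{[j',j'+k-1]}$.

If $[i+k,i+k+L-1]\subseteq[1,n-k+1]$, then (G4) gives $|s|<L$. Otherwise the
anchor $n+1$ gives $|s|\le L+k$. In both cases $|s|\le m$ by \eqref{eq:m}. As $i$
is an anchor and $W\ge V$, the triple survives Step~1.

Consider any bracket $(j,j'')\ne(i,j')$ for $u,v$. If $j\ne i$, then $|j-i|>W$,
so $\Phi_i(j)\le\varepsilon$. If $j=i$, then $|j''-j'|>W$. Since $j''\ge i+k$ and
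$|s|<W$, this forces $j''>j'+W$. The interior is then longer than $W$, and each
test has mean at most $\varepsilon$ on it by \eqref{eq:tails}. Finally,
$\Phi_i(i)\ge1-\varepsilon$. Hence
\[
 |Q_{i,v}(f)-\bar f(s)|\le4n^2\varepsilon\le\eta/2
\]
for every $f\in\mathcal F$, and the triple is accepted.

\emph{Every accepted triple is correct.} Let $(i,s,v)$ be accepted, and write
$Q=Q_{i,v}$. Then
\begin{equation}\label{eq:accepted}
 |Q(f)-\bar f(s)|\le2\eta\qquad(f\in\mathcal F).
\end{equation}
In particular, $Q(f_2)\ge1-2\eta>4n^2\varepsilon$, so some bracket $(j,j')$
contributes more than $\varepsilon$ to $Q(f_2)$. Lemma~\ref{lem:gate} gives
$|j-i|\le V$, and Step~1 then forces $j\ge i$. By \eqref{eq:tails}, the interior
of this bracket has length less than $V$.

Consequently $(i,j')$ is a bracket too. Its interior $s^*$ is binary and has
length at most $2V=H$, so $\bar f_0(s^*)=1$. It contributes at least
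$1-\varepsilon$ to $Q(f_0)$, while $Q(f_0)\le1+2\eta$. All other brackets
together thus contribute at most $2\eta+\varepsilon$ to $Q(f_0)$. Every test
satisfies $0\le f\le f_0$, so
\[
 |Q(f)-\bar f(s^*)|\le2\eta+\varepsilon\qquad(f\in\mathcal F).
\]
With \eqref{eq:accepted}, we obtain $|\bar f(s)-\bar f(s^*)|\le5\eta$ for all
$f\in\mathcal F$.

For $f=f_1$, the left side is $p\,\bigl||s|-|s^*|\bigr|/H$. Since $5\eta<p/H$,
the two lengths are equal. Since $5\eta<\delta(m)$, equation \eqref{eq:scheffe}
now gives $s=s^*$. Thus $usv$ occurs at $i$.
\end{proof}

\subsection{The resulting codes}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Encode with Lemma~\ref{lem:encoder}, obtaining a good string $x$. Choose the
least $J\ge1$ for which the bias bound in Theorem~\ref{thm:extract} is at most
$\eta/4$. As $U,H=\nu^{O(1)}$ and $k=O(\log\nu)$, we have
\[
 J=O\bigl(\log(\nu\Delta(m))\bigr),\qquad M=(\nu\Delta(m))^{O(1)}.
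\]
With $T$ traces, an estimate differs from its mean by more than $\eta/4$ with
probability at most $2\exp(-T\eta^2/(32M^2))$. There are $n^{O(1)}$ estimates in
\eqref{eq:accurate}. Each is defined from the true string $x$, so none depends on
the decoder's earlier choices. A union bound shows that
\[
 T=O(\nu M^2/\eta^2)=(\Delta(m)\log n)^{O(1)}
\]
traces give \eqref{eq:accurate} with probability at least $1-1/n$.

On this event, Lemma~\ref{lem:extend} shows inductively that
Procedure~\ref{proc:decode} reconstructs $x$. Each iteration increases $e$, so
there are at most $n$ iterations. Inverting the encoder recovers the message.

It remains to check the running time. Since $m=O(\log n)$, enumeration computes
$\delta(m)$, the tests, and all values $\bar f(s)$ in polynomial time. Since
$\Delta(m)\le p^{-m}$, we have $J=O(\log n)$ and $T=n^{O(1)}$. Each sum
\eqref{eq:Y} has $O(n^22^{J+2k})=n^{O(1)}$ terms of gap at most $J$, and these
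can be enumerated. All arithmetic uses rationals of polynomial bit length.
Finally, replace $Y$ by its expectation over the $(k+1)^2$ possible pairs of
padding traces. This preserves its mean and its bound $M$, and it makes the
decoder deterministic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
For the upper bound, take $r=1$. A random string is good with probability at
least $1-1/n$, and the preceding proof reconstructs every good string with
probability at least $1-1/n$. For the lower bound, an algorithm with average
success probability $5/6$ recovers at least half of all strings with probability
at least $2/3$ each, by Markov's inequality. Apply
Theorem~\ref{thm:main}(b) with $r=1$.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

At small redundancy, efficient encoding costs at most a polynomial in the trace
complexity, after a constant rescaling of the logarithmic length. What remains
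unknown about that complexity is essentially the growth of $\Delta$, which we do
not improve. Three further questions remain.

\paragraph{Larger redundancy.}
Theorem~\ref{thm:main} assumes $r\le n/\lceil\log n\rceil^{17}$, and its upper
bound contains a factor $\log n$. Can an outer code, as in~\cite{BLS20}, remove
both restrictions while keeping the running time polynomial in $n$ for every
$r$?

\paragraph{Smaller exponents.}
We have not optimized any constants, and the algorithms are not practical. Is
near-linear running time possible with one redundant bit? Can the power $C$ be
made independent of $q$?

\paragraph{Other channels.}
Theorem~\ref{thm:extract} uses the fact that every trace symbol is an unchanged
symbol of the input. An analogue for insertions and substitutions would be the
main step in extending our codes to the channels studied
in~\cite{HPPZ20,Rub23}.

\appendix
\section{Proof of the converse}\label{app:converse}

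The argument embeds a hard pair in many blocks, as in the lower bounds
of~\cite{MPV14,BLS20}. We include it to obtain the bound in terms of $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $h=\lfloor\frac12\log(n/r)\rfloor$, and choose distinct $s,s'\in\{0,1\}^h$
attaining $\delta(h)$. Split $[1,n]$ into $\lfloor n/h\rfloor$ blocks of length
$h$ and a remainder. Call a block of a string \emph{free} if it equals $s$ or
$s'$. Switching free blocks between these two values partitions $\{0,1\}^n$ into
cubes. The dimension of a cube is its number of free blocks.

For a uniform string, this dimension is binomial with mean
\[
 d_0=\lfloor n/h\rfloor2^{1-h}\ge r\sqrt{n/r}\,/\,h.
\]
Thus $d_0/r\to\infty$. By the Chernoff bound, cubes of dimension less than
$d_0/2$ contain at most a fraction $e^{-d_0/8}\le2^{-r-1}$ of all strings. Some
cube of dimension $d\ge d_0/2$ therefore contains at least $2^{d-r-1}$
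codewords. Choose a codeword uniformly among them.

Reveal the block boundaries in all $T$ traces, which can only help the decoder.
Each free block now passes independently through a binary-input channel whose
two output distributions are at distance at most $T\delta(h)$. A binary-input
channel with distance $\beta$ can be simulated from an erasure channel with
erasure probability $1-\beta$, so its capacity is at most $\beta$. The traces
therefore carry at most $dT\delta(h)$ bits of information about the codeword.
Fano's inequality gives
\[
 dT\delta(h)\ge\tfrac23(d-r-1)-1\ge d/2
\]
for large $n$. Hence $T\ge\Delta(h)/2$.
\end{proof}

\section*{AI methodology statement}
This manuscript was written by an AI system and has not been refereed.
Descriptions of the earlier trace reconstruction literature, apart
from~\cite{OAI26}, are from memory. Theorems~\ref{thm:main} and~\ref{thm:avg}
use only textbook tools beyond the proofs given here.
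Corollary~\ref{cor:numbers} also uses Chase's bound \eqref{eq:chase}.

\end{document}
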